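# Supercuspidal support for modular representations of symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a $p$-adic field with $p$ odd and residue field of cardinality $q$. Let $\ell\ne p$ be an odd prime, and let $d$ be the order of $q$ modulo $\ell$. We prove that supercuspidal support is unique for all irreducible $\overline{\mathbb F}_\ell$-representations of $\mathrm{Sp}_{2N}(F)$ if and only if $d$ is odd or $N<\max(d,3)$. We use types and, in small rank, covers together with the description of reducibility points due to Blondel, Henniart and Stevens, to pass to finite classical groups. There the question is decided by Brauer trees and Lusztig induction.

## Introduction

**0.1.** Let $G$ be a reductive $p$-adic group and $\ell\neq p$ a prime. An irreducible smooth $\overline{\mathbb F}_\ell$-representation of $G$ is *cuspidal* if its proper Jacquet modules vanish. It is *supercuspidal* if it is not a subquotient of the parabolic induction of an irreducible representation of a proper Levi subgroup. The second condition is in general stronger than the first.

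Every irreducible representation $\Pi$ is a subquotient of a representation induced from a supercuspidal representation $\sigma$ of some Levi subgroup $M$. The conjugacy class of $(M,\sigma)$ is called a *supercuspidal support* of $\Pi$. The problem, which goes back to Vignéras, is to decide when this class is determined by $\Pi$. The known block decompositions for general linear groups rest on a positive answer.

**0.2.** Uniqueness holds for $\mathrm{GL}_n(F)$ [V2], for its inner forms [MiS], for $\mathrm{SL}_n(F)$ [Cu], for the unramified group $\mathrm U(2,1)$ [Ku], and for all groups when $\ell$ is banal [DHKM]. On the other hand, Dudas [Du] found a counterexample for $\mathrm{Sp}_8(\mathbb F_q)$ with $\ell\mid q^2+1$, and Dat [Da] lifted it to $\mathrm{Sp}_8(F)$. For other non-banal primes and other symplectic groups of rank at least two, we know of no earlier result. The question of lifting uniqueness from finite to $p$-adic classical groups is raised in the introduction of [HKSS].

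We give a complete answer for symplectic groups when $p$ and $\ell$ are odd.

**Theorem** (2.4 Theorem). *Let $d$ be the order of $q$ modulo $\ell$. Every irreducible $\overline{\mathbb F}_\ell$-representation of $\mathrm{Sp}_{2N}(F)$ has a unique supercuspidal support if and only if $d$ is odd or $N<\max(d,3)$.*

When $d$ is odd, we show moreover that every cuspidal representation is projective, hence supercuspidal. The example of Dudas and Dat is the first failure for $d=4$. The smallest symplectic group for which uniqueness can fail is $\mathrm{Sp}_6(F)$, with $\ell\mid q+1$.

**0.3.** For $d$ even and $N<\max(d,3)$, we use results from the work of Blondel, Henniart and Stevens [BHS] on Jordan blocks. They use covers to move questions on parabolic induction to the finite classical groups attached to a cuspidal type. By normalizing beta-extensions, they reduce the discrepancy between two such groups to a signature character. The result is a dictionary between Lusztig's labels, which are attached to a type, and reducibility points, which are attached to the representation itself.

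We use this as follows. A supercuspidal support of a cuspidal representation $\Pi$ comes with its own type, which has no visible relation to the type of $\Pi$. We lift the support to characteristic zero, choosing a lift whose semisimple label has order prime to $\ell$. A cover then matches this lift with a character of the finite group attached to $\Pi$. The reducibility points show that the label of this character again has order prime to $\ell$ (2.3 Proposition). So only the characters in a basic set need be considered.

**0.4.** Three problems on finite groups remain.

For $d$ odd, we show that cuspidal modules are projective. This belongs to the theory of linear primes of Geck–Hiss–Malle [GHM] and Gruber–Hiss [GrH]. We include a short proof which also covers disconnected groups.

For $d$ even and $N<d$, the Sylow $\ell$-subgroups are cyclic, and we use the Brauer trees of Fong and Srinivasan [FoS]. The case $N=d=2$ is treated separately.

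For $d$ even and $N=\max(d,3)$, we compare Lusztig induction from two tori of $\mathrm U_2(q^{d/2})$. Twisting by characters of order $\ell$ is a standard source of inequalities between decomposition numbers. Here it forces two Harish-Chandra series to share a simple module, without any decomposition matrix being computed.

**A remark on the hypotheses.** We need $p$ odd for the theory of types, and $\ell$ odd for the results on finite groups. We make no claim when either prime is $2$.

**Structure of the paper.** Section 1 collects what we need on types and covers. In Section 2 we reduce to finite groups and deduce the main theorem from three statements about them. These are proved in Sections 3, 4 and 5.

## Notation

The field $F$ is a finite extension of $\mathbb Q_p$, with $p$ odd and residue field of cardinality $q$. The prime $\ell\neq p$ is odd, and $d$ is the order of $q$ modulo $\ell$. We put $G_N=\mathrm{Sp}_{2N}(F)$, so that $G_0$ is trivial.

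Representations are smooth. They are called *$\ell$-adic* if defined over $\overline{\mathbb Q}_\ell$, which we identify with $\mathbb C$, and *modular* if defined over $\overline{\mathbb F}_\ell$. Cuspidal representations are irreducible. We write $\rho_1\times\dots\times\rho_k\rtimes\pi$ for normalized induction from $\prod_j \mathrm{GL}_{n_j}(F)\times G_m$, and call $\pi$ the *classical part* of the inducing representation. We put $\nu=|\det|_F$.

For a virtual character $f$ of a finite group, $f^\circ$ is its restriction to the elements of order prime to $\ell$. The letter $\mathrm R$ denotes Lusztig induction, of which Harish-Chandra induction is a special case.

## 1. Cuspidal types and finite classical groups

In this section we recall the construction of cuspidal representations, and extract from [BHS] the two facts that allow us to compare different types.

**1.1.** A *finite classical group* is a product of groups $\mathrm{Sp}_{2n}(Q)$, $\mathrm O_n(Q)$ and $\mathrm U_n(Q)$, with $Q$ a power of $q$. Its parabolic subgroups are the stabilizers of flags of totally isotropic subspaces. A module is cuspidal if it has no non-zero vector fixed by the unipotent radical of a proper parabolic subgroup. In particular the split group $\mathrm O_2$ has no cuspidal module.

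An irreducible character has a cuspidal support $\chi_1\otimes\dots\otimes\chi_k\otimes\chi_0$. Here $\chi_1,\dots,\chi_k$ are characters of general linear groups, and the *classical part* $\chi_0$ is a character of a finite classical group.

For a simple modular representation $S$, let $P_S$ be its projective cover over $\overline{\mathbb Z}_\ell$. The *constituents* of $P_S$ are the irreducible characters whose reduction contains $S$. Supercuspidality and supercuspidal supports are defined as in 0.1. Thus $S$ is supercuspidal if and only if all constituents of $P_S$ are cuspidal.

**1.2.** We call an irreducible character *$\ell$-regular* if it lies in a Lusztig series $\mathcal E(s)$ with $s$ of order prime to $\ell$. For a disconnected group, we apply this to its restriction to the neutral component. A character is $\ell$-regular if and only if its cuspidal support is, and twisting by a character of order two preserves $\ell$-regularity.

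For the connected groups occurring below, the following hold because $\ell$ is odd.

- **(a)** The $\chi^\circ$, for $\chi$ $\ell$-regular, form a basis of the group of virtual Brauer characters [GH, Ge].
- **(b)** The $\ell$-regular constituents of $P_S$ lie in a single series $\mathcal E(s)$ [BrM].

By (a), every $P_S$ has an $\ell$-regular constituent. By restriction, this is also true for disconnected groups.

**1.3.** We follow [BHS, §1]. Let $[\Lambda,-,0,\beta]$ be a maximal skew semisimple stratum in the symplectic space $V$ of $G_N$, and fix a skew semisimple character for it. We get compact open subgroups $J^1\subseteq J$, with $J^1$ a pro-$p$-group. We also get the *$p$-primary* beta-extension $\kappa$, the unique beta-extension whose determinant has $p$-power order [BHS, 1.8]. Its reduction $\bar\kappa$ is irreducible on $J^1$.

The quotient $\mathcal G=J/J^1$ is a finite classical group. More precisely, let $V=\perp_i V^i$ be the splitting of the stratum, with fields $E^i=F[\beta^i]$ and $\beta^0=0$. Put $m_i=\dim_{E^i}V^i$. Each $V^i$ contributes two factors to $\mathcal G$, possibly trivial, and both embed in $\mathrm{GL}_{m_i}(k_{E^i})$. For $i=0$ they are symplectic groups over $\mathbb F_q$. For $i\neq0$, they are unitary if $E^i$ is unramified over the fixed field of its involution. Otherwise one is symplectic and the other is orthogonal.

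**Theorem** ([St], [KS], [HV]).

1. *The cuspidal $\ell$-adic representations of $G_N$ are the $\mathrm{c\text{-}Ind}_J^{G_N}(\kappa\otimes\chi)$, for data as above and $\chi$ a cuspidal irreducible character of $\mathcal G$.*
2. *The cuspidal modular representations of $G_N$ are the $\mathrm{c\text{-}Ind}_J^{G_N}(\bar\kappa\otimes S)$, for data as above and $S$ a cuspidal simple module of $\mathcal G$.*
3. *The representation in (2) is supercuspidal if and only if $S$ is.*

**1.4.** Non-cuspidal characters of $\mathcal G$ are handled by covers.

**Proposition.** *Let $\chi$ be an irreducible character of $\mathcal G$, with cuspidal support $\chi_1\otimes\dots\otimes\chi_k\otimes\chi_0$. There is a cuspidal representation $\rho_1(\chi)\otimes\dots\otimes\rho_k(\chi)\otimes\pi(\chi)$ of a Levi subgroup $M$ of $G_N$, depending only on this support, with the following properties.*

1. *The representation $\mathrm{c\text{-}Ind}_J^{G_N}(\kappa\otimes\chi)$ lies in the Bernstein component that it defines.*
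2. *Each $\rho_j(\chi)$ contains a maximal simple type $\kappa_j\otimes\chi_j$, and $\pi(\chi)$ is compactly induced from a cuspidal type $\kappa_0\otimes\chi_0$.*
3. *Each of $\kappa_0,\dots,\kappa_k$ is a $p$-primary beta-extension twisted by a character of order at most two.*

*Proof.* The flag defining the cuspidal support gives a refinement of $\Lambda$, and a self-dual decomposition of $V$ exactly subordinate to the refined stratum. Let $M$ be the stabilizer of this decomposition and $P$ the corresponding parabolic subgroup. The Jacquet restriction $\mathbf r_P(\kappa)$ of [BHS, 3.9] is a tensor product of beta-extensions $\kappa_j$.

By the compatibility of beta-extensions [St, §§4, 6], the representation $\mathrm{c\text{-}Ind}_J^{G_N}(\kappa\otimes\chi)$ is a direct summand of $\mathrm{c\text{-}Ind}_{J_P}^{G_N}\lambda_P$. Here $(J_P,\lambda_P)$ is the pair of [MS, §4], which is a cover of the cuspidal type $\bigotimes_j(\kappa_j\otimes\chi_j)$ of $M$. A cover of a type is a type [BK2, §8], and this gives (1) and (2).

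For (3) we use the argument of [BHS, 3.10], which applies to any such $M$. The restriction of $\kappa$ to $J\cap M$ is the tensor product of $\mathbf r_P(\kappa)$ with a permutation representation. All these representations have dimension a power of $p$, and the determinant of a permutation representation has order at most two. So $\det\kappa_j$ has order dividing $2p^a$, for some $a$. Since two beta-extensions differ by a character of order prime to $p$, the result follows. ∎

**1.5.** A cuspidal $\ell$-adic representation of $\mathrm{GL}_n(F)$ contains a maximal simple type, unique up to conjugacy [BK1]. Write this type as the tensor product of a $p$-primary beta-extension and a cuspidal character of a finite general linear group. We call the representation *$\ell$-regular* if this character is $\ell$-regular. The condition is stable under unramified twists and under taking contragredients.

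For a cuspidal $\ell$-adic representation $\pi$ of $G_m$, let $\mathrm{Red}(\pi)$ be the set of self-dual cuspidal representations $\rho$ of general linear groups such that $\rho\nu^s\rtimes\pi$ is reducible for some real $s\geq1$.

**Lemma.** *Let $\pi=\mathrm{c\text{-}Ind}_J^{G_m}(\kappa\otimes\chi)$ be cuspidal. Then $\chi$ is $\ell$-regular if and only if every element of $\mathrm{Red}(\pi)$ is $\ell$-regular.*

*Proof.* The inertial classes meeting $\mathrm{Red}(\pi)$ are determined in [BHS, 2.6 Corollary and 5.10], using [LS] for the component $V^0$. The description is as follows. Take the characteristic polynomials of the semisimple labels of $\chi$ on the factors of $\mathcal G$. Each irreducible factor $Y\ne X\pm1$ of one of them contributes an inertial class, whose finite part is labelled by $Y(X)$ or by $(-1)^{\deg Y}Y(-X)$. Every class meeting $\mathrm{Red}(\pi)$ either arises in this way or has finite part labelled by $X\pm1$.

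Since $\ell$ is odd, a change of sign does not affect whether the roots have order prime to $\ell$. ∎

Thus the $\ell$-regularity of $\chi$ depends only on $\pi$, and not on the chosen type. When it holds, we say that $\pi$ is *$\ell$-regular*.

## 2. Reduction to finite groups

In this section we state the main results and reduce them to assertions about finite groups.

**2.1.** We first show that only the classical part of a support can vary.

**Lemma.** *Two supercuspidal supports of an irreducible modular representation $\Pi$ of $G_N$ coincide if their classical parts are isomorphic.*

*Proof.* We use the semisimple parameters of Fargues and Scholze [FaS, Theorem I.9.6], composed with the standard representation of the dual group. They are compatible with products, with parabolic induction and with reduction modulo $\ell$. For $\mathrm{GL}_n$ they agree with the usual parameters in characteristic zero. By [V3], the parameter $\varphi_\rho$ of a modular supercuspidal representation $\rho$ of $\mathrm{GL}_n(F)$ is therefore irreducible, and it determines $\rho$.

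If $\Pi$ is a subquotient of $\rho_1\times\dots\times\rho_k\rtimes\pi$, then
$$\varphi_\Pi\simeq\varphi_\pi\oplus\bigoplus_j(\varphi_{\rho_j}\oplus\varphi_{\rho_j}^\vee).$$
So $\Pi$ and $\pi$ determine the $\rho_j$ up to order and contragredients. These operations are realized by conjugation in $G_N$. ∎

**2.2.** Next we reduce to cuspidal representations.

**Lemma.** *Suppose that every cuspidal modular representation of $G_m$, for $m\leq N$, has a unique supercuspidal support. Then so does every irreducible modular representation of $G_N$.*

*Proof.* Let $\Pi$ be irreducible. Fix a cuspidal quotient of a Jacquet module of $\Pi$, and let $\Pi_0$ be its classical part. Suppose that $\Pi$ is a subquotient of $\rho_1\times\dots\times\rho_k\rtimes\pi$, with all factors supercuspidal. By the geometric lemma, $\Pi_0$ is a subquotient of a representation induced from $\pi$ and some of the $\rho_j$ or $\rho_j^\vee$. Hence $\pi$ is the classical part of the supercuspidal support of $\Pi_0$. Now apply 2.1 Lemma. ∎

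**2.3.** Let $\Pi=\mathrm{c\text{-}Ind}_J^{G_N}(\bar\kappa\otimes S)$ be a cuspidal modular representation.

**Proposition.** *Let $(M,\sigma)$ be a supercuspidal support of $\Pi$, with $M\neq G_N$ and classical part $\pi$. Then $P_S$ has a non-cuspidal $\ell$-regular constituent $\chi$ such that $\pi$ occurs in the reduction of $\pi(\chi)$.*

*Proof.* Write $\sigma=\rho_1\otimes\dots\otimes\rho_k\otimes\pi$. The finite part of the type of $\rho_j$ is supercuspidal, so it is the reduction of an $\ell$-regular cuspidal character. Hence $\rho_j$ lifts to an $\ell$-regular cuspidal representation $\tilde\rho_j$ [V1, III.5.10].

By 1.3 Theorem, $\pi$ is induced from a type $\bar\kappa'\otimes S'$ with $S'$ supercuspidal. Choose an $\ell$-regular constituent $\chi'$ of $P_{S'}$, which is necessarily cuspidal. Then $\kappa'\otimes\chi'$ induces an $\ell$-regular cuspidal representation $\tilde\pi$ whose reduction contains $\pi$.

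The reduction of $I=\tilde\rho_1\times\dots\times\tilde\rho_k\rtimes\tilde\pi$ contains $\Pi$. The $J$-module $\kappa\otimes P_S$ is projective and maps non-trivially to $\Pi$. It therefore maps non-trivially to the reduction of a lattice in $I$, and so to the lattice itself. Thus
$$\mathrm{Hom}_{G_N}\bigl(\mathrm{c\text{-}Ind}_J^{G_N}(\kappa\otimes\chi),\,I\bigr)\neq0$$
for some constituent $\chi$ of $P_S$.

We compare Bernstein components using 1.4 Proposition. Since $M\neq G_N$, the character $\chi$ is not cuspidal. Moreover $\pi(\chi)\simeq\tilde\pi$, and the $\rho_j(\chi)$ are the $\tilde\rho_j$ up to order, contragredients and unramified twists. All these representations are therefore $\ell$-regular. By 1.4 Proposition (3) and 1.5 Lemma, so are the characters $\chi_0,\dots,\chi_k$ in the cuspidal support of $\chi$. Hence $\chi$ is $\ell$-regular. ∎

This leads us to the following condition on a cuspidal simple module $S$.

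> $(*)$ The non-cuspidal $\ell$-regular constituents of $P_S$, if there are any, all have the same cuspidal support, and the classical part of this support has irreducible reduction.

**Corollary.** *If $S$ satisfies $(*)$, then $\Pi$ has a unique supercuspidal support.*

*Proof.* This is clear if $\Pi$ is supercuspidal. Otherwise the Proposition applies to every support of $\Pi$. By $(*)$, the representation $\pi(\chi)$ is the same for all of them, and by 1.3 Theorem (2) its reduction is irreducible. So all supports have the same classical part, and 2.1 Lemma applies. ∎

**2.4.** We can now state the main result, together with the facts on finite groups from which it follows.

**Theorem.** *Every irreducible modular representation of $G_N$ has a unique supercuspidal support if and only if $d$ is odd or $N<\max(d,3)$. If $d$ is odd, every cuspidal modular representation of $G_N$ is projective and supercuspidal.*

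**Proposition.**

1. *If $d$ is odd, every cuspidal simple module of a finite classical group is projective.*
2. *If $d$ is even and $N<\max(d,3)$, every cuspidal simple module of a group $\mathcal G$ attached to $G_N$ as in 1.3 satisfies $(*)$.*
3. *If $d$ is even and $n=\max(d,3)$, some simple module of $\mathrm{Sp}_{2n}(q)$ has two supercuspidal supports.*

The three parts are proved in Sections 3, 4 and 5 respectively.

*Proof of the Theorem.* Suppose that $d$ is odd, and let $\Pi=\mathrm{c\text{-}Ind}(\bar\kappa\otimes S)$ be cuspidal. By (1), $S$ is projective, hence so are $\bar\kappa\otimes S$ and $\Pi$. If $\Pi$ were a subquotient of a properly induced representation, it would then be a subrepresentation, contradicting cuspidality. So $\Pi$ is supercuspidal, and uniqueness follows from 2.2 Lemma.

If $d$ is even and $N<\max(d,3)$, uniqueness follows from (2), 2.3 Corollary and 2.2 Lemma.

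Finally let $d$ be even and $N\geq n=\max(d,3)$. The main result of [Da] is that a failure of uniqueness for a finite reductive group lifts to the corresponding unramified $p$-adic group. By (3), some irreducible representation $\Pi_0$ of $G_n$ has two supercuspidal supports. Their classical parts differ, by 2.1 Lemma. Any irreducible subquotient of $1\times\dots\times1\rtimes\Pi_0$ on $G_N$ then has supports with these two classical parts. ∎

## 3. The case of odd order

In this section $d$ is odd, so that no power of $q$ is congruent to $-1$ modulo $\ell$. We prove 2.4 Proposition (1). It is enough to treat a single factor $\mathcal X$, with natural module $\mathcal V$.

**3.1. Lemma.** *Let $A$ be a non-trivial elementary abelian $\ell$-subgroup of $\mathcal X$. There is a proper parabolic subgroup containing $A$ whose unipotent radical $\mathcal U$ satisfies $C_{\mathcal U}(A)=1$.*

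*Proof.* The isotypic components of $\mathcal V$ under $A$ are indexed by Galois orbits of characters of $A$. The form pairs the component of $\omega$ with that of $\omega^{-1}$, or with that of $\omega^{-Q}$ if $\mathcal X=\mathrm U_n(Q)$. For $\omega\ne1$ these two components are distinct, since no power of $q$ is $-1$ modulo $\ell$.

Choose a non-zero component $\mathcal W$ with $\omega\neq1$, and let $\mathcal W'$ be its partner. Then $\mathcal W$ is totally isotropic, and we take its stabilizer. An element commuting with $A$ preserves $\mathcal W$, $\mathcal W'$ and $(\mathcal W\oplus\mathcal W')^\perp$. If it also lies in $\mathcal U$, it is trivial. ∎

**3.2.** Let $S$ be a cuspidal simple module of $\mathcal X$. We show by induction on $|A|$ that $S|_A$ is projective, for every elementary abelian $\ell$-subgroup $A$.

Let $A\neq1$, and take $\mathcal U$ as in the Lemma. By the Glauberman correspondence, the only $A$-stable irreducible representation of $\mathcal U$ is the trivial one. This does not occur in $S$, since $S$ is cuspidal. So $A$ permutes the $\mathcal U$-isotypic components of $S$, and each stabilizer $A'$ is a proper subgroup of $A$.

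It follows that $S|_A$ is a direct sum of modules $\mathrm{Ind}_{A'}^A S'$, with $S'$ a direct summand of $S|_{A'}$. These are projective by induction. By Chouinard's theorem [Ch], a module which is projective on every elementary abelian $\ell$-subgroup is projective. This proves 2.4 Proposition (1).

## 4. Small rank

In this section $d$ is even, and we prove 2.4 Proposition (2). We assume $N<d$ until 4.5, where we treat the remaining case $N=d=2$.

**4.1. Lemma.** *At most one factor $\mathcal X$ of $\mathcal G$ has order divisible by $\ell$. Its Sylow $\ell$-subgroups are cyclic, and it is either a unitary group or $\mathrm{Sp}_{2n}(q)$ with $n<d$.*

*Proof.* A subgroup $(\mathbb Z/\ell)^2$ of $\mathcal G$ would lift to $J\subset\mathrm{GL}_{2N}(F)$. Since $[F(\mu_\ell):F]=d$, this would force $2N\geq2d$. As $\ell$ is odd, the Sylow $\ell$-subgroups of $\mathcal G$ are therefore cyclic, and at most one factor has order divisible by $\ell$.

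Suppose that $E^i$ is ramified over the fixed field of its involution, and has residue degree $f$ over $F$. Then $2fm_i\leq2N<2d$. So $\ell$ does not divide the order of $\mathrm{GL}_{m_i}(q^f)$, which contains both factors attached to $V^i$. ∎

It is now enough to prove $(*)$ for $\mathcal X$. We put $\tilde{\mathcal X}=\mathcal X$ in the unitary case, and $\tilde{\mathcal X}=\mathrm{CSp}_{2n}(q)$ in the symplectic case.

In the symplectic case, the centre $Z$ of $\tilde{\mathcal X}$ has order $q-1$, which is prime to $\ell$. The subgroup $Z\mathcal X$ has index two, and we write $\varepsilon$ for the non-trivial character of the quotient. An irreducible representation of $\tilde{\mathcal X}$, ordinary or modular, is reducible on $\mathcal X$ exactly when it is fixed by $\varepsilon$. Its restriction then has two inequivalent constituents.

**4.2.** We recall from [FoS] the Brauer tree of a block of $\tilde{\mathcal X}$ with non-trivial cyclic defect group.

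- **(T1)** The tree is a line. The characters which are not $\ell$-regular make up the exceptional vertex. Deleting this vertex leaves at most two segments, the *branches*.
- **(T2)** The characters in a branch lie in a single Harish-Chandra series.
- **(T3)** In the symplectic case, the Jordan labels of the characters in a branch differ only in one factor $\mathcal C$ of the centralizer. This factor is unitary or of type $B$ or $D$. Write its unipotent labels as pairs of $\beta$-sets, namely the rows of a symbol or the runners of a $2$-abacus. Then there are a pair $(X,Y)$ and an integer $c$ such that the labels in the branch are
$$\sigma_x=(X\setminus\{x\},\ Y\cup\{x+c\}),\qquad x\in X,\quad x+c\notin Y .$$

In (T3) we have used $n<d$. No general linear factor of a split Levi subgroup has order divisible by $\ell$, so the other shape of tree in [FoS] does not occur.

**Lemma.** *An $\ell$-regular cuspidal character of $\mathcal X$, or of a smaller group of the same kind, has irreducible reduction.*

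*Proof.* Let $\tilde\chi$ be such a character of $\tilde{\mathcal X}$. If its defect is positive, then by (T2) it is alone in its branch, so it is a leaf of the tree. In every case $\tilde\chi^\circ$ is irreducible.

In the symplectic case, 1.2(a) shows that $\varepsilon$ fixes $\tilde\chi$ if and only if it fixes $\tilde\chi^\circ$. So $\tilde\chi$ and $\tilde\chi^\circ$ have the same length on $\mathcal X$, and the result follows. ∎

This gives the second half of $(*)$. For unitary groups, (T1) and (T2) give the first half. For symplectic groups we must take care, since a Harish-Chandra series of $\tilde{\mathcal X}$ can split into two series of $\mathcal X$.

**4.3.** Let $\mathcal X$ be symplectic.

**Lemma.** *Suppose that the Harish-Chandra series containing a branch splits on restriction to $\mathcal X$. Then no edge joining two vertices of this branch is cuspidal.*

*Proof.* The series can split only if the semisimple label of its cuspidal classical part has $-1$ as an eigenvalue, since otherwise that label has connected centralizer. So the symbols in the factor of type $D$ have non-zero defect. Whichever factor $\mathcal C$ is, the corresponding factor of the relative Weyl group is then of type $B_m$, and the $\sigma_x$ label distinct irreducible characters of it.

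Consider an edge inside the branch. Its Brauer character is $v^\circ$, where $v=\sum_x a_x\sigma_x$ is the alternating sum of the vertices on the side away from the exceptional vertex. There are thus indices $x,x'$ with $a_x=\pm1$ and $a_{x'}=0$.

Suppose that the edge is cuspidal. By 1.2(a), every proper Harish-Chandra restriction of $v$ is zero. By the comparison theorem [HL], $v$ vanishes on the proper parabolic subgroups of the Weyl group of type $B_m$. In particular it vanishes on all elements with a positive cycle. By the Murnaghan–Nakayama rule, for each $k\geq1$, the signed sum over all ways of removing a $k$-hook from $v$ is zero.

Let $y<y'$ be the two indices $x,x'$, and put
$$k=y'-y,\qquad \mu=(X\setminus\{y'\},\ Y\cup\{y+c\}).$$
The label $\mu$ is obtained from $\sigma_y$ by moving $y'$ to $y$ in the first set. It is obtained from $\sigma_{y'}$ by moving $y'+c$ to $y+c$ in the second set. Any other $\sigma_z$ differs from $\mu$ in both sets. So the coefficient of $\mu$ in the signed sum is $\pm a_x\pm a_{x'}\neq0$, a contradiction. ∎

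**4.4.** We finish the case $N<d$. Let $S$ be a non-projective cuspidal simple module of $\mathcal X=\mathrm{Sp}_{2n}(q)$, and let $\tilde S$ be a simple module of $\tilde{\mathcal X}$ above it. Then $\tilde S$ is cuspidal, and every constituent of $P_S$ lies under a constituent of $P_{\tilde S}$.

Suppose first that $\tilde S$ is an edge inside a branch. By 4.3 Lemma, the series of this branch does not split. So all constituents of $P_S$ have the same cuspidal support.

Otherwise $\tilde S$ joins the exceptional vertex to an $\ell$-regular character $\tilde\chi$, and every $\ell$-regular constituent of $P_S$ lies under $\tilde\chi$. If $\tilde\chi$ is irreducible on $\mathcal X$, we are done. If not, then $\varepsilon\tilde\chi=\tilde\chi$. The edge $\varepsilon\tilde S$ also joins $\tilde\chi$ to the exceptional vertex, so $\varepsilon\tilde S\simeq\tilde S$.

Hence $\tilde S$ is the only simple module above $S$ with the central character of $\tilde\chi$. It occurs once in $\tilde\chi^\circ$, so $S$ occurs once in the restriction of $\tilde\chi^\circ$ to $\mathcal X$. Thus $P_S$ has exactly one $\ell$-regular constituent, and $(*)$ holds.

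**4.5.** It remains to treat $N=d=2$. By 1.3, either $\mathcal G=\mathrm{Sp}_4(q)$, or $\mathcal G$ is a product of groups among
$$\mathrm{SL}_2(q),\quad \mathrm U_2(q),\quad \mathrm U_1(q),\quad \mathrm U_1(q^2),\quad \mathrm O_2^-(q),\quad \mathrm O_1 .$$
For the groups in this list, the character tables show that the projective cover of a cuspidal simple module has exactly one $\ell$-regular constituent. They also show that $\ell$-regular cuspidal characters have irreducible reduction. So $(*)$ holds for their products.

For later use, we write $\xi_+,\xi_-$ for the two cuspidal characters of $\mathrm{SL}_2(q)$ of degree $(q-1)/2$. Their reductions are irreducible and distinct. The constituents of the projective cover $P_\pm$ of $\xi_\pm^\circ$ are $\xi_\pm$ and some cuspidal characters which are not $\ell$-regular. In particular $\xi_\pm^\circ$ is supercuspidal.

Now let $\mathcal G=\mathrm{Sp}_4(q)$. The second half of $(*)$ is a statement about $\mathrm{SL}_2(q)$, which we have just seen. For the first half, let $\mathcal E(s)$ be the series given by 1.2(b). The connected centralizer of $s$ has only one unipotent Harish-Chandra series, unless it is of type $B_2$. In that case there is one further series, consisting of a single cuspidal character. So the non-cuspidal characters in $\mathcal E(s)$ have a single cuspidal support up to conjugation by $\mathrm{CSp}_4(q)$.

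We are done unless there are two supports, which are then of the form $\mu\otimes\xi_+$ and $\mu\otimes\xi_-$ on $\mathrm{GL}_1(q)\times\mathrm{SL}_2(q)$. In that case $\mathcal E(s)$ is the union of two Harish-Chandra series $\mathcal E_+$ and $\mathcal E_-$. Each has at most two elements, and they are exchanged by $\mathrm{CSp}_4(q)$.

Consider four projective characters: the two characters $\mathrm R(\mu\otimes P_\pm)$ and the two Gelfand–Graev characters. The component of $\mathrm R(\mu\otimes P_\pm)$ in $\mathcal E(s)$ is the sum of the elements of $\mathcal E_\pm$. Each Gelfand–Graev character has exactly one constituent in $\mathcal E(s)$ [DM, Chapter 14]. Since $\mathrm{CSp}_4(q)$ exchanges the two Gelfand–Graev characters, one of these constituents lies in $\mathcal E_+$ and the other in $\mathcal E_-$.

These four components therefore span the same space as $\mathcal E(s)$. By 1.2, the components in $\mathcal E(s)$ of the projective indecomposable characters that meet $\mathcal E(s)$ form a basis of this space. So $P_S$ is a summand of one of our four projective characters. Its $\ell$-regular constituents thus all lie in $\mathcal E_+$ or all lie in $\mathcal E_-$.

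This completes the proof of 2.4 Proposition (2).

## 5. Failure of uniqueness

In this section $d=2e$ is even, $n=\max(d,3)$ and $\mathcal G=\mathrm{Sp}_{2n}(q)$. We prove 2.4 Proposition (3) by contradiction, so we assume that every simple module of $\mathcal G$ has a unique supercuspidal support. The group of virtual Brauer characters is then a direct sum $\bigoplus_{\mathfrak a}K(\mathfrak a)$, where $K(\mathfrak a)$ is spanned by the simple modules with support $\mathfrak a$.

**5.1.** Put $\mathcal G'=\mathrm{Sp}_{2(n-2e)}(q)$, and consider the twisted Levi subgroup $\mathcal L=\mathrm U_2(q^e)\times\mathcal G'$ of $\mathcal G$. The group $\mathrm U_2(q^e)$ has maximal tori
$$T=\mathrm U_1(q^e)\times\mathrm U_1(q^e),\qquad T'=\mathrm{GL}_1(q^{2e}).$$
Let $\eta$ be a character of $\mathrm U_1(q^e)$ of order at most two, and $\eta_0$ the character of $\mathbb F_q^\times$ of the same order. Let $\lambda$ be an $\ell$-regular irreducible character of $\mathcal G'$.

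**Lemma.** *The class function $\mathrm R_{T\times\mathcal G'}^{\mathcal G}(\eta\otimes\eta\otimes\lambda)^\circ$ is an integer combination of the Brauer characters of composition factors of*
$$\mathrm R_{\mathrm{GL}_1(q)^{2e}\times\mathcal G'}^{\mathcal G}(\eta_0\otimes\dots\otimes\eta_0\otimes\lambda)^\circ .$$

*Proof.* Since $\ell\mid q^e+1$, there is a character $\theta$ of $\mathrm U_1(q^e)$ of order $\ell$. View $\theta$ and $\eta$ as characters of $\mathrm U_2(q^e)$ through the determinant. The element dual to $\theta$ has $2e$ distinct eigenvalues other than $1$, each of multiplicity two. Its centralizer is therefore the dual of $\mathcal L$.

By [DM, Theorem 13.25], there are a sign $\delta$ and distinct irreducible characters $\psi_1,\psi_2$ of $\mathcal G$ with
$$\mathrm R_{\mathcal L}^{\mathcal G}(\theta\eta\otimes\lambda)=\delta\psi_1,\qquad \mathrm R_{\mathcal L}^{\mathcal G}(\theta\eta\,\mathrm{St}\otimes\lambda)=\delta\psi_2 .$$
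In $\mathrm U_2(q^e)$ we have $\mathrm R_T(1)=1-\mathrm{St}$ and $\mathrm R_{T'}(1)=1+\mathrm{St}$. Hence
$$\mathrm R_{T\times\mathcal G'}^{\mathcal G}(\theta\eta\otimes\lambda)=\delta(\psi_1-\psi_2),\qquad \mathrm R_{T'\times\mathcal G'}^{\mathcal G}(\theta\eta\otimes\lambda)=\delta(\psi_1+\psi_2).$$

Lusztig induction commutes with restriction to elements of order prime to $\ell$, and $\theta$ is trivial on such elements. So the class function in the statement is $\delta(\psi_1^\circ-\psi_2^\circ)$.

On the other hand, $T'$ lies in the split Levi subgroup $\mathrm{GL}_{2e}(q)$ of $\mathrm{Sp}_{4e}(q)$. By the second equality, $\psi_1+\psi_2$ is Harish-Chandra induced from $\gamma\otimes\lambda$, where $\gamma=\pm\mathrm R_{T'}^{\mathrm{GL}_{2e}(q)}(\theta\eta)$ is a cuspidal irreducible character. Now $\gamma^\circ$ is an integer combination of reductions of unipotent characters twisted by $\eta_0\circ\det$. All of these lie in the principal series of $\eta_0\otimes\dots\otimes\eta_0$. So every composition factor of $\gamma^\circ$ occurs in the reduction of that principal series.

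Therefore every composition factor of $\psi_1^\circ$ or $\psi_2^\circ$ is of the required kind. ∎

**5.2.** Suppose that $e\geq2$, so that $n=2e$ and $\mathcal G'$ is trivial. Put $v=\mathrm R_T^{\mathcal G}(1)$. By the Lemma, $v^\circ\in K(\mathfrak a_1)$, where $\mathfrak a_1$ is the class of the trivial character of the split torus.

Write $v=\sum_D v_D$, where $v_D$ is the part supported on the unipotent characters whose symbols have defect $D$. For each $D$, these characters form a single Harish-Chandra series. By Dudas and Malle [DuM], a cuspidal unipotent character has irreducible reduction, since $p$ and $\ell$ are odd. So there is a support $\mathfrak a_D$ with $v_D^\circ\in K(\mathfrak a_D)$.

The series of defect $3$ comes from the cuspidal unipotent character $\theta_{10}$ of $\mathrm{Sp}_4(q)$, and we claim that $\theta_{10}^\circ$ is supercuspidal. If $e\geq3$, then $\ell$ does not divide the order of $\mathrm{Sp}_4(q)$. If $e=2$, then $\theta_{10}$ is a leaf attached to the exceptional vertex by 4.2, and the exceptional characters are cuspidal. This proves the claim, and shows that $\mathfrak a_3\neq\mathfrak a_1$.

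Projecting $v^\circ$ to $K(\mathfrak a_3)$, we get
$$\sum_{D:\ \mathfrak a_D=\mathfrak a_3}v_D^\circ=0 .$$
By 1.2(a), this implies $v_3=0$.

However, by [BMM, Theorem 3.2], every unipotent character of $\mathcal G$ whose symbol has trivial $e$-cocore occurs in $v$ with non-zero multiplicity. Start from the trivial symbol $(\{0,1\},\{0\})$, and add two $e$-cohooks by moving both entries of the first row. We obtain the symbol $(\varnothing,\{0,e,e+1\})$, of rank $2e$ and defect $3$. So $v_3\ne0$, a contradiction.

**Remark.** By [BHS, 5.6], the defects of the symbols give the Hecke algebra parameters of the relevant covers, and hence the reducibility points. The argument shows that series with different parameters need not remain separate modulo $\ell$.

**5.3.** Finally suppose that $e=1$, so that $n=3$ and $\mathcal G'=\mathrm{SL}_2(q)$. Take $\eta$ of order two, and put
$$w_\pm=\mathrm R_{T\times\mathrm{SL}_2(q)}^{\mathcal G}(\eta\otimes\eta\otimes\xi_\pm).$$
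Let $\mathcal E_\pm$ be the Harish-Chandra series of $\eta_0\otimes\eta_0\otimes\xi_\pm$, and let $\mathfrak a_\pm$ be the class of the reduction of this cuspidal character. By 4.5, $\mathfrak a_+$ and $\mathfrak a_-$ are supercuspidal. They are distinct, because the normalizer of the Levi subgroup acts on $\mathrm{SL}_2(q)$ by inner automorphisms.

The constituents of $w_\pm$ lie in the series $\mathcal E(s)$, where $s\in\mathrm{SO}_7(q)$ is the involution with connected centralizer $\mathrm{SO}_6^-(q)$. Every unipotent character of this last group lies in its principal series. Therefore $\mathcal E(s)=\mathcal E_+\sqcup\mathcal E_-$.

The reductions of the characters in $\mathcal E_\pm$ lie in $K(\mathfrak a_\pm)$, and by 5.1 Lemma so does $w_\pm^\circ$. Using 1.2(a) again, we see that $w_+$ is supported on $\mathcal E_+$ and $w_-$ on $\mathcal E_-$. In particular $\langle w_+,w_-\rangle=0$, so that
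$$\|w_++w_-\|^2=\|w_+-w_-\|^2 .$$

We now estimate both sides. In $\mathrm{SL}_2(q)$ we have $\xi_++\xi_-=-\mathrm R_{\mathrm U_1(q)}(\eta)$. Thus $-(w_++w_-)$ is the Deligne–Lusztig character attached to $\eta\otimes\eta\otimes\eta$ on $\mathrm U_1(q)^3$. This character of the torus is fixed by the whole Weyl group, so the left side is $48$.

The function $\xi_+-\xi_-$ has squared norm $2$, and its Lusztig restrictions to the tori of $\mathrm{SL}_2(q)$ vanish. In the Mackey formula [BoM] for the right side, only the normalizer of the Levi subgroup $T\times\mathrm{SL}_2$ contributes. The relative Weyl group has order $8$, so the right side is at most $16$.

This contradiction completes the proof of 2.4 Proposition (3), and hence of 2.4 Theorem. ∎

## References

- **[BHS]** C. Blondel, G. Henniart and S. Stevens, *Jordan blocks of cuspidal representations of symplectic groups*, Algebra Number Theory 12 (2018). Paragraph numbers refer to the arXiv version of April 2017.
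- **[BoM]** C. Bonnafé and J. Michel, *Computational proof of the Mackey formula for $q>2$*, J. Algebra 327 (2011).
- **[BMM]** M. Broué, G. Malle and J. Michel, *Generic blocks of finite reductive groups*, Astérisque 212 (1993).
- **[BrM]** M. Broué and J. Michel, *Blocs et séries de Lusztig dans un groupe réductif fini*, J. Reine Angew. Math. 395 (1989).
- **[BK1]** C. Bushnell and P. Kutzko, *The admissible dual of $\mathrm{GL}(N)$ via compact open subgroups*, Ann. of Math. Studies 129, 1993.
- **[BK2]** C. Bushnell and P. Kutzko, *Smooth representations of reductive $p$-adic groups: structure theory via types*, Proc. London Math. Soc. 77 (1998).
- **[Ch]** L. Chouinard, *Projectivity and relative projectivity over group rings*, J. Pure Appl. Algebra 7 (1976).
- **[Cu]** P. Cui, *Supercuspidal support of irreducible modulo $\ell$-representations of $\mathrm{SL}_n(F)$*.
- **[Da]** J.-F. Dat, *Simple subquotients of big parabolically induced representations of $p$-adic groups*, J. Algebra 510 (2018).
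- **[DHKM]** J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, *Local Langlands in families: the banal case*, preprint.
- **[DM]** F. Digne and J. Michel, *Representations of finite groups of Lie type*, Cambridge University Press, 1991.
- **[Du]** O. Dudas, *Non-uniqueness of supercuspidal support for finite reductive groups*, J. Algebra 510 (2018).
- **[DuM]** O. Dudas and G. Malle, *Modular irreducibility of cuspidal unipotent characters*, Invent. Math. 211 (2018).
- **[FaS]** L. Fargues and P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.
- **[FoS]** P. Fong and B. Srinivasan, *Brauer trees in classical groups*, J. Algebra 131 (1990).
- **[Ge]** M. Geck, *Basic sets of Brauer characters of finite groups of Lie type II*, J. London Math. Soc. 47 (1993).
- **[GH]** M. Geck and G. Hiss, *Basic sets of Brauer characters of finite groups of Lie type*, J. Reine Angew. Math. 418 (1991).
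- **[GHM]** M. Geck, G. Hiss and G. Malle, *Towards a classification of the irreducible representations in non-describing characteristic of a finite group of Lie type*, Math. Z. 221 (1996).
- **[GrH]** J. Gruber and G. Hiss, *Decomposition numbers of finite classical groups for linear primes*, J. Reine Angew. Math. 485 (1997).
- **[HKSS]** D. Helm, R. Kurinczuk, D. Skodlerack and S. Stevens, *Block decompositions for $p$-adic classical groups and their inner forms*, arXiv:2405.13713.
- **[HV]** G. Henniart and M.-F. Vignéras, *Representations of a reductive $p$-adic group in characteristic distinct from $p$*, Tunisian J. Math. 4 (2022).
- **[HL]** R. Howlett and G. Lehrer, *Representations of generic algebras and finite groups of Lie type*, Trans. Amer. Math. Soc. 280 (1983).
- **[Ku]** R. Kurinczuk, *$\ell$-modular representations of unramified $p$-adic $\mathrm U(2,1)$*, Algebra Number Theory 8 (2014).
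- **[KS]** R. Kurinczuk and S. Stevens, *Cuspidal $\ell$-modular representations of $p$-adic classical groups*, J. Reine Angew. Math. 764 (2020).
- **[LS]** J. Lust and S. Stevens, *On depth zero L-packets for classical groups*, Proc. London Math. Soc. 121 (2020).
- **[MiS]** A. Mínguez and V. Sécherre, *Représentations lisses modulo $\ell$ de $\mathrm{GL}_m(D)$*, Duke Math. J. 163 (2014).
- **[MS]** M. Miyauchi and S. Stevens, *Semisimple types for $p$-adic classical groups*, Math. Ann. 358 (2014).
- **[St]** S. Stevens, *The supercuspidal representations of $p$-adic classical groups*, Invent. Math. 172 (2008).
- **[V1]** M.-F. Vignéras, *Représentations $\ell$-modulaires d'un groupe réductif $p$-adique avec $\ell\neq p$*, Progr. Math. 137, 1996.
- **[V2]** M.-F. Vignéras, *Induced $R$-representations of $p$-adic reductive groups*, Selecta Math. 4 (1998).
- **[V3]** M.-F. Vignéras, *Correspondance de Langlands semi-simple pour $\mathrm{GL}(n,F)$ modulo $\ell\neq p$*, Invent. Math. 144 (2001).
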